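# Petits camarades and the Langlands correspondence for isocrystals: a proof without the $p$-adic product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe proved that, for curves over finite fields, Deligne's *petits camarades* conjecture is equivalent to the Langlands correspondence for overconvergent $F$-isocrystals. We give a simpler proof. It uses no $p$-adic $\varepsilon$-factors, no $p$-adic product formula, no converse theorem and no induction on the rank. They are replaced by a short argument with Poincaré series and the pigeonhole principle, which needs only an upper bound for the degrees of twisted $L$-functions.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a smooth projective geometrically connected curve of genus $g_X$ over $\mathbb F_q$, with function field $K$ and adele ring $\mathbb A$. Let $p$ be the characteristic. Fix a prime $\ell\ne p$ and an isomorphism $\iota\colon\overline{\mathbb Q}_p\cong\mathbb C$. Points of $X$ are closed points, and open subsets are nonempty.

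Let $\mathcal A_r$ be the set of cuspidal automorphic representations of $\mathrm{GL}_r(\mathbb A)$ with central character of finite order. Write $U_\pi$ for the unramified locus of $\pi$.

An *isocrystal* is an overconvergent $F$-isocrystal with coefficients in $\overline{\mathbb Q}_p$. Each is defined over a finite extension of $K_0=W(\mathbb F_q)[1/p]$, and "irreducible" means absolutely irreducible. Let $\mathcal I_r$ be the direct limit, over open $U\subset X$, of the sets of isomorphism classes of irreducible isocrystals of rank $r$ on $U$ with determinant of finite order. Write $U_E$ for the largest open set on which $E\in\mathcal I_r$ is defined.

Say that $E$ and $\pi$ *correspond* if $U_E=U_\pi$ and, at every point of this set, the Frobenius eigenvalues of $E$ are the Hecke eigenvalues of $\pi$. Consider two statements.

**(L)** For every $r$ there are unique maps $\mathcal I_r\to\mathcal A_r$ and $\mathcal A_r\to\mathcal I_r$ sending each object to a corresponding one, and these maps are mutually inverse.

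**(D)** Let $\mathcal F$ be an irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf on an open $U\subset X$, with determinant of finite order. Then its Frobenius characteristic polynomials have coefficients in a number field $\mathsf E$ with the following property. For every place $\mathfrak P\mid p$ of $\mathsf E$, some overconvergent $F$-isocrystal on $U$ with coefficients in $\mathsf E_{\mathfrak P}$ has the same characteristic polynomials as $\mathcal F$ at all points of $U$.

**Theorem 1** (Abe [Ab1]). *Statements (L) and (D) are equivalent.*

### 1.2. Previous work

The main difficulty is to show, assuming (D), that every element of $\mathcal I_r$ is automorphic. Abe follows Deligne's *principe de récurrence* [De1, Lau, Laf], an induction on $r$. His proof uses:

- the product formula for $p$-adic $\varepsilon$-factors [AM], whose hundred-page proof relies on arithmetic $\mathcal D$-modules and stationary phase;
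- Piatetski-Shapiro's converse theorem [CPS], followed by a proof of cuspidality;
- the matching of local $L$- and $\varepsilon$-factors of pairs, which uses the $p$-adic Weil II theorem;
- a Čebotarev theorem for isocrystals, deduced from Crew's equidistribution theorem.

Tsuzuki later simplified the last item by an argument with $L$-functions and weights [Ab2, A.4.1]. Abe proved (L) unconditionally in [Ab2], but that proof relies on the same reduction; see [Ke3] for later developments. I know of no earlier proof of Theorem 1 that avoids the first two items. For $\mathrm{GL}_2$, Booker [Bo] and Agarwal–Krishnamurthy [AK] prove converse theorems in which the root numbers are not prescribed, but they still assume functional equations.

### 1.3. What is new

We use none of the four items. The new ingredient is Theorem 2 below.

We write $L$-functions in the variable $T=q^{-s}$. The degree of a rational function is the degree of its numerator minus that of its denominator, with $\deg 0=-\infty$. For a cuspidal representation $\pi$, with any central character, put $e(\pi)=\deg L(\pi,T)$.

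**Theorem 2.** *Let $S$ be a finite set of points of $X$ and let $n\geq1$. For each $x\notin S$, let $\chi_{x,1},\dots,\chi_{x,n}\colon K_x^\times\to\mathbb C^\times$ be unramified characters. For cuspidal $\pi$, define the formal power series*
$$L^S(\chi\times\pi,T)=\prod_{x\notin S}\prod_{i=1}^n L(\pi_x\otimes\chi_{x,i},T).$$
*There is no constant $c$ such that, for all $m\le n$ and all cuspidal $\pi$ on $\mathrm{GL}_m(\mathbb A)$, this series is a polynomial of degree at most $n\,e(\pi)+c$.*

Under (D), a non-automorphic irreducible isocrystal would provide such a constant, by the Grothendieck–Ogg–Shafarevich formula. This proves automorphy in all ranks at once.

Like Abe, we take the $\ell$-adic theorems of Deligne and Lafforgue as given; Lafforgue's theorem is what connects the objects in (D) with those in (L). Our other inputs are the classical theory of automorphic forms on $\mathrm{GL}_n$ and the basic theory of isocrystals on curves. They are stated in §2.1 and §3.1. Nothing from [Ab1], [Ab2] or [AM] is used.

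## 2. Proof of Theorem 2

Let $\mathcal O_x$, $\varpi_x$, $v_x$ and $d_x$ be the ring of integers, a uniformizer, the valuation and the degree at $x$. Put $\widehat{\mathcal O}=\prod_x\mathcal O_x$. Let $G=\mathrm{GL}_n$, let $N=N_n$ be its upper unipotent subgroup, and let $\eta=(0,\dots,0,1)$. For an idele $b$ put $\deg b=\sum d_xv_x(b)$. For $g$ in $G(\mathbb A)$ or $G(K_x)$ put $\deg g=\deg(\det g)$.

Fix a nontrivial character $\psi$ of $K\backslash\mathbb A$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ for $u\in N(\mathbb A)$. Let $\varpi_x^{-\delta_x}\mathcal O_x$ be the largest fractional ideal on which $\psi_x$ is trivial. Then $\sum d_x\delta_x=2g_X-2$.

For $x\in S$ put $\chi_{x,i}=1$. For every $x$, let $\sigma_x$ be the normalized induction of $\chi_{x,1}\otimes\dots\otimes\chi_{x,n}$ to $G(K_x)$.

### 2.1. Standard facts

**(A1) Standard $L$-functions** [GJ]. For cuspidal $\pi$, the function $L(\pi,T)$ is rational and
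$$L(\pi,T)=L(\pi^\vee,1/(qT))\prod_x\varepsilon(\pi_x,\psi_x,T).$$
Each $\varepsilon(\pi_x,\psi_x,T)$ is a monomial; call its degree $e_x(\pi)$. Since $L(\pi^\vee,0)=1$, we have $e(\pi)=\sum_xe_x(\pi)$. An unramified twist of $\pi_x$ multiplies $T^{d_x}$, in both local factors, by the value of the character at $\varpi_x$.

**(A2) Spherical Whittaker functions** [Sh, CS]. Put $a_x=\mathrm{diag}(\varpi_x^{-(n-1)\delta_x},\dots,\varpi_x^{-\delta_x},1)$. If the $\chi_{x,i}$ are suitably ordered, the $\psi_x^{-1}$-Whittaker model of $\sigma_x$ contains a right $G(\mathcal O_x)$-invariant function $W_x$ with $W_x(a_x)=1$.

In the next two facts, $\pi_1,\dots,\pi_t$ are cuspidal representations whose ranks add up to $n$, and $\Pi=\mathrm{Ind}(\pi_1\otimes\dots\otimes\pi_t)$. We allow $t=1$. Put $e_x(\Pi)=\sum_je_x(\pi_j)$.

**(A3) Local Rankin–Selberg integrals** [JPSS, 2.7, 3.1, 5.1], [JS, I, §2]. The representation $\Pi_x$ has a unique Whittaker functional up to scalars. Put
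$$L_x(T)=\prod_{i,j}L(\pi_{j,x}\otimes\chi_{x,i},T),$$
and define $L_x^\vee$ in the same way from the contragredients. Let $W'$ be in the $\psi_x$-Whittaker model of $\Pi_x$, and let $\Phi\in C_c^\infty(K_x^n)$. Then
$$\Psi(T;W_x,W',\Phi):=\int_{N(K_x)\backslash G(K_x)}W_x(g)W'(g)\Phi(\eta g)\,T^{\deg g}\,dg=L_x(T)R_x(T)$$
for a Laurent polynomial $R_x$, which is $1$ when all data are unramified and normalized. The local functional equation is the identity of rational functions
$$\Psi(1/(qT);\widetilde W_x,\widetilde W',\widehat\Phi)=\kappa\,T^{ne_x(\Pi)}L_x^\vee(1/(qT))\,R_x(T),\qquad\kappa\in\mathbb C^\times.\tag{1}$$
Here $\widehat\Phi$ is the Fourier transform, and $\widetilde W(g)=W(w_0\,{}^tg^{-1})$ with $w_0$ the long Weyl element.

**(A4) Completeness** [MW, II.1.5, II.1.10–12]. In the range of absolute convergence, Eisenstein series define an equivariant map from $\Pi$ to the smooth functions on $G(K)\backslash G(\mathbb A)$. For $t=1$ this is the inclusion of cusp forms. A locally constant, compactly supported function on $G(K)\backslash G(\mathbb A)$ whose integral against all these forms vanishes is zero. (This is the density of pseudo-Eisenstein series. It needs no analytic continuation.)

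### 2.2. A truncated Whittaker function

Let $W$ be a right $G(\mathcal O_x)$-invariant function that transforms on the left under $N(K_x)$ by $\psi_x^{\pm1}$. Right translation by $N(\mathcal O_x)$ shows that
$$W(\mathrm{diag}(\varpi_x^{\mu_1},\dots,\varpi_x^{\mu_n}))\neq0\quad\Longrightarrow\quad\mu_i\geq\mu_{i+1}-\delta_x\ \text{ for all } i<n.\tag{2}$$
Consider the function $W_x(g)\,\mathbf 1_{\mathcal O_x^n}(\eta g)$. On its support we also have $\mu_n\ge0$, so $\mu_i\ge-(n-i)\delta_x$. By the Iwasawa decomposition, the support therefore contains finitely many double cosets $N(K_x)gG(\mathcal O_x)$ of each degree, and the double coset of $a_x$ is the only one of lowest degree.

For $x\notin S$, let $h_x$ be this function. For $x\in S$, let $h_x$ be its restriction to $N(K_x)a_xG(\mathcal O_x)$, extended by zero. Put $h=\prod_xh_x$ and $a=(a_x)$. Then $h(a)=1$, and $h(ug)=\psi(u)^{-1}h(g)$ for $u\in N(\mathbb A)$.

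There are finitely many points of bounded degree, and $N(K)\backslash N(\mathbb A)$ is compact. So in each fixed degree, $h$ has compact support on $N(K)\backslash G(\mathbb A)$. In particular, the sums over $\gamma$ below are locally finite.

The first lemma is the usual Fourier inversion on the mirabolic subgroup, as in [CPS].

**Lemma 3.** *There is $g_0\in G(\mathbb A)$ with $\eta g_0=\eta$ and*
$$\sum_{\gamma\in N(K)\backslash G(K),\ \eta\gamma=\eta}h(\gamma g_0)\ne0.$$

*Proof.* For $0\le j<n$, embed $\mathrm{GL}_j$ in the upper left corner of $G$ and put
$$\phi_j(g)=\sum_{\gamma\in N_j(K)\backslash \mathrm{GL}_j(K)}h(\gamma g).$$
Then $\phi_0=h$, and $\phi_{n-1}(g_0)$ is the sum in the statement.

Let $j\ge1$. For a column $y\in\mathbb A^j$, let $u(y)\in N(\mathbb A)$ have $y$ above the diagonal in column $j+1$, and no other nonzero entries off the diagonal. For $\gamma\in\mathrm{GL}_j(K)$ we have $h(\gamma u(y)g)=\psi((\gamma y)_j)^{-1}h(\gamma g)$. Integrating against $\psi(y_j)$ keeps only the $\gamma$ with last row $(0,\dots,0,1)$, so
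$$\int_{(K\backslash\mathbb A)^j}\phi_j(u(y)g)\psi(y_j)\,dy=\phi_{j-1}(g).$$
Since $\phi_0(a)=1$, each $\phi_j$ in turn is nonzero somewhere on $N(\mathbb A)a$. Every element of $N(\mathbb A)a$ fixes $\eta$. ∎

### 2.3. Vanishing of Poincaré series

For the rest of §2, suppose that a constant $c$ as in Theorem 2 exists. We may assume $c\ge0$. Put $C=nc+n(n+1)(g_X-1)$.

The next lemma turns the degree bound into a vanishing statement. A similar passage occurs in [FGV], for averaging operators without level structure.

**Lemma 4.** *Let $b\in\widehat{\mathcal O}$ be an idele, and let $\Phi$ be the indicator function of a coset of $b\widehat{\mathcal O}^n$ in $\widehat{\mathcal O}^n$. Then*
$$\Theta_\Phi(g):=\sum_{\gamma\in N(K)\backslash G(K)}h(\gamma g)\Phi(\eta\gamma g)$$
*vanishes whenever $\deg g>n\deg b+C$.*

*Proof.* In each degree, $\Theta_\Phi$ is locally constant and compactly supported on $G(K)\backslash G(\mathbb A)$. Let $\varphi$ be a form as in (A4), attached to a pure tensor in $\Pi$. Consider the formal Laurent series
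$$Z(T)=\int_{G(K)\backslash G(\mathbb A)}\Theta_\Phi(g)\varphi(g)T^{\deg g}\,dg.$$
By (A4), it suffices to show that $Z$ is always a Laurent polynomial of degree at most $n\deg b+C$.

Let $W'(g)=\int_{N(K)\backslash N(\mathbb A)}\varphi(ug)\psi(u)^{-1}du$. Unfolding gives
$$Z(T)=\int_{N(\mathbb A)\backslash G(\mathbb A)}h(g)W'(g)\Phi(\eta g)T^{\deg g}\,dg.$$
We may assume $W'\neq0$. By local uniqueness, $W'=\prod W'_x$, with $W'_x$ spherical and normalized for almost all $x$. Also $\Phi=\prod\Phi_x$, with $\Phi_x$ supported in $\mathcal O_x^n$. So $Z$ is a product of local integrals $Z_x$. Write $\Psi(T;W_x,W'_x,\Phi_x)=L_xR_x$ as in (A3).

For $x\notin S$ we have $Z_x=L_xR_x$. For $x\in S$, the integral $Z_x$ is the term of degree $\deg a_x$ in $L_xR_x$. That series has no lower terms and $L_x(0)=1$, so $Z_x$ is also a term of $R_x$, possibly zero. In particular $\deg Z_x\le\deg R_x$ for $x\in S$. Thus
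$$Z=\prod_{j=1}^tL^S(\chi\times\pi_j,T)\cdot\prod_{x\notin S}R_x\cdot\prod_{x\in S}Z_x$$
is a Laurent polynomial. By the hypothesis and (A1),
$$\deg Z\le nc+\sum_x\bigl(ne_x(\Pi)+\deg R_x\bigr).\tag{3}$$

We bound each summand using (1). Since $\Phi_x$ is invariant under translation by $b_x\mathcal O_x^n$, its Fourier transform is supported in $b_x^{-1}\varpi_x^{-\delta_x}\mathcal O_x^n$. Apply (2) to $\widetilde W_x$. On the support of $\widetilde W_x(g)\widehat\Phi_x(\eta g)$ we get
$$\mu_i\ge-v_x(b)-(n-i+1)\delta_x\qquad(1\le i\le n).$$
Hence $\deg g\geq-D_x$ there, where
$$D_x=d_x\Bigl(nv_x(b)+\tfrac{n(n+1)}2\delta_x\Bigr).$$
So the left side of (1) has degree at most $D_x$ in $T$. The factor $L_x^\vee(1/(qT))$ has degree $0$. Therefore $ne_x(\Pi)+\deg R_x\le D_x$. Substituting in (3) gives $\deg Z\le n\deg b+C$. ∎

### 2.4. The pigeonhole argument

We finish with a form of Dirichlet's approximation argument. Choose a point $y\notin S$, and let $z$ be the idele equal to $\varpi_y$ at $y$ and to $1$ elsewhere. With $g_0$ from Lemma 3, and for $i,j\ge0$, put
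$$g_i=z^ig_0,\qquad\Lambda_i=\{v\in K^n: vg_i\in\widehat{\mathcal O}^n\},\qquad B_j=\{\beta\in K:\beta z^j\in\widehat{\mathcal O}\}.$$
The groups $\Lambda_i$ and $B_j$ are finite, and $B_j\Lambda_i\subset\Lambda_{i+j}$. By Riemann–Roch, $|B_j|\to\infty$.

First fix $i$ with $\deg g_i>C$. Then fix $j$ with $|B_j|>|\Lambda_i|$. Put $g=g_{i+j}$, and define a function on $\Lambda_{i+j}$ by
$$f(v)=\sum_{\gamma\in N(K)\backslash G(K),\ \eta\gamma=v}h(\gamma g).$$

We have $\eta\in\Lambda_{i+j}$. If $\eta\gamma=\eta$, then $h(\gamma g)=\omega^{i+j}h(\gamma g_0)$, where $\omega\neq0$ is the value at $\varpi_y$ of the central character of $\sigma_y$. So $f(\eta)\ne0$ by Lemma 3. Hence some character $\xi$ of $\Lambda_{i+j}$ satisfies
$$\sum_{v\in\Lambda_{i+j}}f(v)\xi(v)\ne0.\tag{4}$$

The map $\beta\mapsto(v\mapsto\xi(\beta v))$ is a homomorphism from $B_j$ to the character group of $\Lambda_i$, which is smaller. So there is a nonzero $\beta\in B_j$ such that $\xi$ is trivial on $\beta\Lambda_i$.

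Put $b=\beta z^j\in\widehat{\mathcal O}$. Since $\deg\beta=0$, we have
$$\deg g=n\deg b+\deg g_i>n\deg b+C.$$
For $v_0\in\Lambda_{i+j}$, let $\Phi$ be the indicator function of $v_0g+b\widehat{\mathcal O}^n$. A vector $v\in K^n$ satisfies $\Phi(vg)=1$ exactly when $v\in v_0+\beta\Lambda_i$. By Lemma 4,
$$\sum_{v\in v_0+\beta\Lambda_i}f(v)=\Theta_\Phi(g)=0.$$
Thus $f$ sums to zero on every coset of $\beta\Lambda_i$, while $\xi$ is constant on each coset. This contradicts (4) and proves Theorem 2. ∎

## 3. Sheaves and isocrystals on curves

### 3.1. Standard facts

Identify $\overline{\mathbb Q}_p$ with $\mathbb C$ by $\iota$, and choose an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Let $V\subset X$ be an affine open set, and let $M$ be a lisse sheaf or an isocrystal on $V$. Write $M^{(\lambda)}$ for the constant twist that multiplies the Frobenius eigenvalues at $x$ by $\lambda^{d_x}$. Frobenius is normalized so that (C1) below holds. The opposite convention for isocrystals replaces each by its dual, which affects neither (L) nor (D).

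For any $x\in X$, let $H_x(M)$ be the space of local invariants. It is the direct sum, over the geometric points above $x$, of the inertia invariants (for a sheaf) or of the horizontal sections over the Robba ring (for an isocrystal). The $q$-Frobenius $F$ acts on it. Put
$$P_x(M)=\det(1-TF\mid H_x(M)),\qquad L(V,M)=\prod_{x\in V}P_x(M)^{-1}.$$
Then $P_x(M)$ is a polynomial in $T^{d_x}$, of degree at most $d_x\operatorname{rk}M$ in $T$. If $M$ extends across $x$, it is the usual polynomial $\det(1-T^{d_x}\mathrm{Frob}_x\mid M_x)$.

An object $E$ that extends across $x$ has a full basis of local invariants. So if its Frobenius eigenvalues at $x$ are $\alpha_1,\dots,\alpha_n$, then
$$P_x(E\otimes M)=\prod_iP_x(M)\big|_{T^{d_x}\mapsto\alpha_iT^{d_x}}.\tag{5}$$

Two objects on $V$ *match* if they have the same $P_x$ for all $x\in V$. An object is *pure* if its Frobenius eigenvalues at all $x\in V$ have absolute value $1$. Both notions are preserved by duals and tensor products.

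Facts (C1)–(C4) are classical for sheaves. The references are for isocrystals, where one passes to $\overline{\mathbb Q}_p$-coefficients by extension of scalars.

**(C1) Trace formula and duality** [EL, 6.3], [Cr, 9.5], [Ke1, §§2.1, 2.6]. The geometric cohomology groups are finite-dimensional, $H^i(V,M)$ is dual to $H_c^{2-i}(V,M^\vee)(1)$, and
$$L(V,M)=\frac{\det(1-TF\mid H^1_c(V,M))}{\det(1-TF\mid H^2_c(V,M))}.$$
By duality, $q\lambda$ is an eigenvalue on $H_c^2(V,M)$ if and only if there is a nonzero morphism $M\to\mathbf 1^{(\lambda)}$.

**(C2) Boundary sequence** [Cr, 9.5.2], [Ke1, §2.6]. There is an $F$-equivariant exact sequence
$$0\to H^0(V,M)\to\bigoplus_{x\notin V}H_x(M)\to H^1_c(V,M)\to H^1(V,M).$$
The space $H^0(V,M)$ injects into each $H_x(M)$. Hence the sum of the $H_x(M)$ over any *proper* subset of $X\setminus V$ injects into $H^1_c(V,M)$.

**(C3) Grothendieck–Ogg–Shafarevich formula** [CM], [Ke1, §4]. At each $x$, the object $M$ has $\operatorname{rk}M$ nonnegative breaks, with sum $\mathrm{Sw}_x(M)$. Put $\mathrm{Sw}(M)=\sum d_x\mathrm{Sw}_x(M)$. Then
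$$\deg L(V,M)=-\chi_c(V,M)=-\operatorname{rk}(M)\,\chi_c(V)+\mathrm{Sw}(M).$$
The breaks vanish where $M$ extends, and they are the same for $M^\vee$. If all breaks at $x$ are positive, then $H_x(M)=0$. Locally, $M$ is a direct sum of pieces with a single break. The breaks of a tensor product of two such pieces are at most the larger of the two breaks, with equality if those differ. In particular,
$$\mathrm{Sw}(M\otimes M')\le\operatorname{rk}(M)\,\mathrm{Sw}(M')+\operatorname{rk}(M')\,\mathrm{Sw}(M).$$

**(C4) Restriction** [Ke2, 5.2.1, 5.3.1]. Restriction from any open subset of $X$ to a smaller one is fully faithful and preserves irreducibility. (This fact is already needed to define $\mathcal I_r$.)

We also need two $\ell$-adic theorems.

**(C5) Deligne** [De2, §3.3]. If $\mathcal F$ is a pure lisse sheaf on $V$, the eigenvalues on $H^1_c(V,\mathcal F)$ have absolute value at most $q^{1/2}$.

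**(C6) Lafforgue** [Laf, VI.9–11, VII.5–6]. There is a bijection $\pi\mapsto\mathcal F_\pi$ from $\mathcal A_r$ to the irreducible lisse sheaves of rank $r$ with determinant of finite order, taken up to isomorphism on a smaller open set. The sheaf $\mathcal F_\pi$ is pure, its unramified locus is $U_\pi$, and its Frobenius polynomials are defined over a number field. Moreover, $P_x(\mathcal F_\pi)=L(\pi_x,T)^{-1}$ for every $x\in X$.

### 3.2. Two lemmas

The first lemma is Tsuzuki's argument, with the weights read off on the $\ell$-adic side.

**Lemma 5.** *Let $M$ and $M'$ be isocrystals on $V$ that match the same pure lisse sheaf $\mathcal F$. If $M$ is irreducible, then $M'\cong M$.*

*Proof.* By (C1) and (C5), $L(V,\mathcal F^\vee\otimes\mathcal F)$ has a pole at $T=1/q$. This function equals $L(V,M^\vee\otimes M')$. So (C1) gives a nonzero morphism $M'\to M$. It is surjective, and the ranks are equal. ∎

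The second lemma follows arguments of Deligne, [De1, §9] and [De2, 1.8.1].

**Lemma 6.** *If an isocrystal $E$ on $V$ matches a pure lisse sheaf $\mathcal F$, then $P_x(E)=P_x(\mathcal F)$ for every $x\in X$.*

*Proof.* Fix $x\notin V$. Shrink $V$ so that $\Sigma=X\setminus(V\cup\{x\})$ is nonempty. By Riemann–Roch, choose $f\in K$ that is regular outside $\Sigma$, vanishes at $x$, and has a pole at each $y\in\Sigma$ whose order is prime to $p$ and exceeds all breaks of $E$ and $\mathcal F$.

Tensor $E$ with the Dwork isocrystal of $f$, and $\mathcal F$ with the matching Artin–Schreier sheaf. These rank one objects are pure, have Frobenius $1$ at $x$, and have break equal to the pole order at each $y\in\Sigma$. So the hypotheses and both polynomials $P_x$ are unchanged.

Let $M$ be either twisted object. By (C3), $H_y(M)=H_y(M^\vee)=0$ for $y\in\Sigma$. Hence $H^0$ and $H^2_c$ vanish for both $M$ and $M^\vee$, and their $L$-functions are the polynomials $\det(1-TF\mid H^1_c)$. By (C2), the sequence
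$$0\to H_x(M)\to H^1_c(V,M)\to H^1(V,M)$$
is exact.

*The eigenvalues on $H^1(V,M)$ have absolute value greater than $1$.* Indeed, $L(V,M^\vee)$ is the same for both choices of $M$. So the bound (C5) holds for $H^1_c(V,M^\vee)$ in both cases, and duality gives the lower bound $q^{1/2}$.

*The eigenvalues on $H_x(M)$ have absolute value at most $1$.* Let $\alpha$ be one of them. Taking tensor powers of an eigenvector at each geometric point shows that $\alpha^k$ is an eigenvalue on $H_x(M^{\otimes k})$. This space embeds in $H^1_c(V,M^{\otimes k})$ by (C2). Since $M^{\otimes k}$ is pure, its Euler product converges absolutely and has no zero for $|T|<1/q$. By purity and (C1), the eigenvalues on $H^2_c(V,M^{\otimes k})$ have absolute value $q$. The trace formula now gives $|\alpha|^k\le q$ for every $k$, so $|\alpha|\le1$.

Thus $P_x(M)$ is the factor of $L(V,M)$ formed from the inverse roots of absolute value at most $1$. This factor is the same for both choices of $M$. ∎

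## 4. Proof of Theorem 1

### 4.1. (D) implies (L)

Assume (D). For $\pi\in\mathcal A_r$, apply (D) to $\mathcal F_\pi$ and to the place $\mathfrak P$ given by $\mathsf E\subset\overline{\mathbb Q}_\ell\cong\mathbb C\cong\overline{\mathbb Q}_p$. We obtain an isocrystal $E_\pi$ of rank $r$ on $U_\pi$ that matches $\mathcal F_\pi$. (The choice of embedding $K_0\to\mathsf E_{\mathfrak P}$ is immaterial: pullback by the absolute Frobenius permutes the choices and preserves the characteristic polynomials.)

We do not yet know that $E_\pi$ is irreducible. By Lemma 6 and (C6),
$$P_x(E_\pi)=P_x(\mathcal F_\pi)=L(\pi_x,T)^{-1}\qquad\text{for all }x\in X.\tag{6}$$

**Proposition 7.** *Let $E$ be an irreducible isocrystal of rank $n$ on an open $U\subset X$. There are $\pi\in\mathcal A_n$ and $\lambda\in\mathbb C^\times$ such that $E\cong E_\pi^{(\lambda)}$ on some open set.*

*Proof.* Suppose not. By (C4) we may assume that $S=X\setminus U$ is nonempty. For $x\in U$, define $\chi_{x,i}$ by letting the $\chi_{x,i}(\varpi_x)$ be the Frobenius eigenvalues of $E^\vee$.

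Let $m\le n$ and $\pi\in\mathcal A_m$. Put $V=U\cap U_\pi$ and $M=E^\vee\otimes E_\pi$ on $V$. If $H^2_c(V,M)$ were nonzero, (C1) would give a nonzero morphism $E_\pi\to E^{(\mu)}$ on $V$ for some $\mu$. It would be surjective by (C4), and hence an isomorphism since $m\le n$. We have excluded this, so $H^2_c(V,M)=0$.

By (5) and (6),
$$L^S(\chi\times\pi,T)=\frac{L(V,M)}{\prod_{x\in U\setminus V}P_x(M)}=\frac{\det(1-TF\mid H^1_c(V,M))}{\prod_{x\in U\setminus V}\det(1-TF\mid H_x(M))}.$$
This is a polynomial by (C2), because $S$ is nonempty.

By (C3),
$$\deg L(V,M)\le n\deg L(V,E_\pi)+m\,\mathrm{Sw}(E).$$
By (5), $\deg P_x(M)=n\deg P_x(E_\pi)$ for $x\in U$. By (6), $e(\pi)=\deg L(V,E_\pi)-\sum_{x\notin V}\deg P_x(E_\pi)$. Together these give
$$\deg L^S(\chi\times\pi,T)\le n\,e(\pi)+n\sum_{x\in S}\deg P_x(E_\pi)+m\,\mathrm{Sw}(E)\le n\,e(\pi)+c,$$
where $c=n^2\sum_{x\in S}d_x+n\,\mathrm{Sw}(E)$ does not depend on $\pi$.

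Every cuspidal representation of $\mathrm{GL}_m(\mathbb A)$ is the twist of an element of $\mathcal A_m$ by a character $g\mapsto\nu^{\deg g}$, with $\nu\in\mathbb C^\times$. Such a twist only replaces $T$ by $\nu T$. So polynomiality and the degree bound hold for all cuspidal $\pi$ of rank at most $n$. This contradicts Theorem 2. ∎

We now verify each assertion of (L). Let $\pi\in\mathcal A_r$.

*Irreducibility.* Apply Proposition 7 to the Jordan–Hölder constituents $E_1,\dots,E_t$ of $E_\pi$. On some open set $E_i\cong E_{\pi_i}^{(\lambda_i)}$, so $\mathcal F_\pi$ matches $\bigoplus_i\mathcal F_{\pi_i}^{(\lambda_i)}$ there. Comparing eigenvalues shows that the $\lambda_i$ are $\ell$-adic units, so this sum is a lisse sheaf. Since $\mathcal F_\pi$ is irreducible, the usual Čebotarev and Brauer–Nesbitt theorems give $t=1$.

*Determinant.* Choose $k\geq1$ with $(\det\mathcal F_\pi)^{\otimes k}$ trivial. Then $(\det E_\pi)^{\otimes k}$ matches the trivial sheaf, so it is trivial by Lemma 5 and (C4). Hence $E_\pi\in\mathcal I_r$.

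*Ramification.* The isocrystal $E_\pi$ is defined on $U_\pi$. Conversely, suppose that its class is defined at $x$. Then $\deg P_x(E_\pi)=rd_x$. By (6), the inertia invariants of $\mathcal F_\pi$ at $x$ have dimension $r$, so $x\in U_\pi$. Thus $E_\pi$ corresponds to $\pi$.

*Surjectivity.* Let $E\in\mathcal I_r$, and write $E\cong E_\pi^{(\lambda)}$ by Proposition 7. Both $\det E$ and $\det E_\pi$ have finite order, so $\lambda$ is a root of unity. Hence $\pi'=\pi\otimes\lambda^{\deg}$ lies in $\mathcal A_r$. On some open set, both $E$ and $E_{\pi'}$ match $\mathcal F_{\pi'}$. By Lemma 5, $E=E_{\pi'}$ in $\mathcal I_r$.

*Uniqueness.* By Lemma 5, at most one element of $\mathcal I_r$ corresponds to a given $\pi$. By strong multiplicity one [JS], at most one element of $\mathcal A_r$ corresponds to a given $E$.

So correspondence is a bijection between $\mathcal A_r$ and $\mathcal I_r$, which is (L).

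### 4.2. (L) implies (D)

Assume (L), and let $\mathcal F$ on $U$ be as in (D). By (C6), its Frobenius polynomials have coefficients in a number field $\mathsf E_0\subset\overline{\mathbb Q}_\ell$.

For each of the finitely many embeddings $\tau\colon\mathsf E_0\to\overline{\mathbb Q}_p$, extend $\iota\tau$ to an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Apply (C6) with this isomorphism, and then (L). This gives an isocrystal $M_\tau$ on $U$ with $P_x(M_\tau)=\tau P_x(\mathcal F)$ for all $x\in U$.

All the $M_\tau$ are defined over one finite Galois extension $K_1$ of $\mathbb Q_p$ containing $K_0$. By Krasner's lemma, $K_1=\mathbb Q_p(\theta)$ with $\theta$ algebraic over $\mathbb Q$. Let $\mathsf E\supset\mathsf E_0$ be a number field in which the minimal polynomial of $\theta$ over $\mathbb Q$ splits.

Given a place $\mathfrak P\mid p$ of $\mathsf E$, choose a $\mathbb Q_p$-embedding $\mathsf E_{\mathfrak P}\to\overline{\mathbb Q}_p$, and let $\tau$ be its restriction to $\mathsf E_0$. The image contains $\theta$, and hence $K_1$. Then $M_\tau\otimes_{K_1}\mathsf E_{\mathfrak P}$ has the same Frobenius polynomials as $\mathcal F$. This proves (D) and completes the proof of Theorem 1. ∎
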